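\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,framed}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\Rp}{\mathbb R_+}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sW}{\mathscr W}
\newcommand{\Hol}{\mathrm H}

\begin{document}

\title[A short proof for time-fractional SIEs]{Time-fractional SIEs on $\Rp\times\Rd$: a short proof of Allouba's regularity theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fundamental solution of the time-fractional heat equation smooths space-time white noise to an unusual degree. For the orders $\beta=2^{-k}$, Allouba showed that the associated stochastic integral equation (SIE) has random field solutions in dimensions $d\le3$, with H\"older exponents $(\frac12-\frac{\beta d}4)^-$ in time and $(\frac{4-d}2\wedge1)^-$ in space.

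We give a short proof, valid for all $\beta\le\frac12$. We damp the kernel exponentially and apply Plancherel's theorem in time and space together. The transform is an explicit quotient, and one elementary bound on its denominator yields existence, uniqueness and both exponents. No special function is needed. The bound holds uniformly on spatial lattices, so it also gives Allouba's second main theorem, on non-Lipschitz coefficients. The original statements need a correction at the initial time when $\beta\le\frac14$, and we determine exactly what is true there.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

Time-fractional equations describe diffusion in media with memory. The basic example is $\partial_t^\beta u=\frac12\Delta u$, with a Caputo derivative of order $\beta$. Its fundamental solution $K$ is the density of a Brownian motion run on an inverse stable clock, the $\beta$-inverse-stable-L\'evy-time Brownian motion ($\beta$-ISLTBM). After treating $\beta=\frac12$ in \cite{A0}, Allouba \cite{A} studied, for $\beta=2^{-k}$ with $k\ge1$, the stochastic integral equation
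\begin{equation}\label{sie}
\begin{split}
U(t,x)={}&\int_{\Rd}K(t,x-y)u_0(y)\,dy\\
&+\int_0^t\!\int_{\Rd}K(t-s,x-y)\,a(U(s,y))\,\sW(ds\times dy),
\end{split}
\end{equation}
where $\sW$ is space-time white noise. He found that lowering $\beta$ below $\frac12$ improves the regularity in time, while the regularity in space and the restriction $d\le3$ stay as they are.

In this article we derive both main theorems of \cite{A} directly from the classical Laplace--Fourier transform
\begin{equation}\label{symbol}
\int_0^\infty\!\!\int_{\Rd}e^{-zt-i\xi\cdot x}K(t,x)\,dx\,dt=\frac{z^{\beta-1}}{z^\beta+|\xi|^2/2},\qquad\operatorname{Re}z>0.
\end{equation}
The idea is to leave this transform uninverted. Its denominator is at least as large in modulus as each of its two terms, hence at least as large as any weighted geometric mean of them. This separates $z$ from $\xi$, and what remains is to decide when a power is square integrable.

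\subsection{Recalling the earlier proofs}
The known proofs rest on three $L^2$ estimates: for the kernel, for its time increments, and for its space increments. In \cite[Lemmas 2.2--2.4]{A} they come from writing $K$ as a $k$-fold Gaussian integral. The shortest earlier proof that we know, and the closest to ours, is that of Mijena and Nane \cite{MN}. They invert \eqref{symbol} in $z$, which produces a Mittag-Leffler function. They then obtain the three estimates separately, from Simon's bounds \cite{Si} for that function and from its monotonicity. Chen, Hu and Nualart \cite{CHN} and Chen and Hu \cite{CH} treat a much larger family of equations, also through Mittag-Leffler functions. Table \ref{tbl} shows what is saved here.

\begin{table}[ht]
\small
\begin{tabular}{|l|l|l|l|}\hline
 & Allouba \cite{A} & Mijena--Nane \cite{MN} & This article\\\hline
Form of the kernel & $k$-fold integral & Mittag-Leffler & quotient \eqref{symbol}\\
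Facts quoted about it & iterated BM identity & bounds, monotonicity & none\\
Kernel computations & three & three & one\\
Lattice kernels & limiting argument & not treated & same computation\\\hline
\end{tabular}
\smallskip
\caption{The kernel analysis in three proofs.}\label{tbl}
\end{table}

Working in time frequencies is a familiar idea for linear equations. Sperlich and Wilke \cite{SW} apply the Paley--Wiener and Plancherel theorems to the resolvents of Volterra equations, and space-time spectral representations of the stochastic heat equation are used in \cite{DMX}. For time-fractional equations with additive noise, Fourier methods give much finer results than those below; see \cite{AX,CLX,AAMM}. Our weighted norms and the first inequality of Lemma \ref{conv} follow Foondun and Khoshnevisan \cite{FK} and Conus and Khoshnevisan \cite{CK}, as does \cite{MN}. What we add is the observation that the exponential weight in those norms puts \eqref{symbol} on a vertical line, where a single pointwise bound does all the work for the nonlinear equation, on $\Rd$ and on every lattice.

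\subsection{The $\beta$-ISLTBM SIE and the first main theorem}
Fix $0<\beta\le\frac12$. Let $L$ be the stable subordinator with $\E e^{-zL(r)}=e^{-rz^\beta}$ for $\operatorname{Re}z>0$ (principal branch), and let
\[
\Lambda(t)=\inf\{r:L(r)>t\}.
\]
By scaling, $\Lambda(t)$ has the law of $t^\beta\Lambda(1)$. The mean $\mu=\E\Lambda(1)>0$ is finite, because $\PP(\Lambda(1)>r)\le\PP(L(r)\le1)\le e^{1-r}$. For $t>0$, the kernel $K(t,\cdot)$ is the density of $B(\Lambda(t))$, where $B$ is an independent standard Brownian motion in $\Rd$. We set $K(t,\cdot)=0$ for $t\le0$, and abbreviate \eqref{sie} to
\[
U=u+K\circledast a(U),\qquad u(t,x)=\E\,u_0\bigl(x+B(\Lambda(t))\bigr).
\]

Stochastic integrals are those of Walsh \cite{W}. A \emph{solution} is a predictable field that satisfies the equation almost surely at each $(t,x)$ and is $L^2(\Omega)$-bounded on $[0,T]\times\Rd$ for each $T$.\footnote{This is also the class in which uniqueness is proved in \cite[Section 3]{A}.} With $\nu=1/\beta$, put
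\[
\gamma_*=\frac12-\frac{\beta d}4=\frac{2\nu-d}{4\nu},\qquad\alpha_*=\frac{4-d}2\wedge1.
\]
Throughout, $\gamma\in(0,\gamma_*)$, $\alpha\in(0,\alpha_*)$, $p\ge2$ and $T>0$ are arbitrary. For an interval $J\subset\Rp$, let $\Hol(J)$ be the space of functions on $J\times\Rd$ that, for all such $\gamma$ and $\alpha$, satisfy a bound
\[
|f(t,x)-f(t',x')|\le C\bigl(|t-t'|^\gamma+|x-x'|^\alpha\bigr)
\]
on each compact subset. The following is \cite[Theorem 1.2]{A} under weaker hypotheses,\footnote{We refer to the arXiv version of \cite{A}. It assumes $\nu\in\{2,4,8,\dots\}$ and that $u_0$ has $2\nu-2$ bounded derivatives, the last of them H\"older continuous.} with the behaviour at $t=0$ made precise.

\begin{framed}
\begin{thm}[Direct solutions: regularity and maximal dimension]\label{main1}
Let $0<\beta\le\frac12$ and $d\in\{1,2,3\}$. Let $a$ be Lipschitz, and let $u_0\in C_b^2(\Rd)$ be nonrandom. Then \eqref{sie} has a pathwise unique strong solution $U$ on $\Rp\times\Rd$. It has a continuous version, and for every $T>0$:
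\begin{enumerate}
\item[(a)] $U$ is $L^p(\Omega)$-bounded on $[0,T]\times\Rd$ for all $p\ge2$.
\item[(b)] Almost surely, $U-u\in\Hol([0,T])$ and $U\in\Hol((0,T])$.
\item[(c)] $U\in\Hol([0,T])$ almost surely if $\gamma_*\le\beta$ or $u_0$ is constant. Otherwise the best time exponent of $U$ on $[0,T]\times\Rd$ is almost surely $\beta$.
\end{enumerate}
If instead $d\ge4$, then $\int_0^t\int_{\Rd}K^2\,dx\,ds=\infty$ for all $t>0$, so \eqref{sie} has no solution even for $a\equiv1$.
\end{thm}
\end{framed}

\begin{rem}[The initial time]
In \cite{A} the conclusion is written as $U\in\Hol([0,T])$ in all cases. For $\beta=\frac12$ we have $\gamma_*<\beta$, and (c) gives exactly this. For $\beta\le\frac14$ we have $\gamma_*>\beta$, and (c) shows that the literal statement fails at $t=0$ for every nonconstant $u_0$. For example, $a\equiv0$ and $u_0(x)=\cos x_1$ give
\[
U(t,0)=\E e^{-t^\beta\Lambda(1)/2}=1-\tfrac\mu2t^\beta+o(t^\beta).
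\]
Thus Theorem \ref{main1} contains the original assertion wherever it is true. Only the deterministic term is responsible for the exception. The H\"older theorem of \cite{CH} is stated for $t>0$ and is not affected.
\end{rem}

\subsection{The lattice equations and the second main theorem}
For $\delta>0$, let $\X_\delta=\delta\mathbb Z^d$, and let $dy$ give mass $\delta^d$ to each site. Let $S^\delta$ be the random walk started at $0$, independent of $L$, with generator $\frac12\Delta_\delta$, where
\[
\Delta_\delta f(x)=\delta^{-2}\sum_{j=1}^d\bigl(f(x+\delta e_j)-2f(x)+f(x-\delta e_j)\bigr).
\]
For $t>0$, let $K^\delta(t,\cdot)$ be the density of $S^\delta(\Lambda(t))$ with respect to $dy$, and let it vanish for $t\le0$. Put $u^\delta(t,x)=\E\,u_0(x+S^\delta(\Lambda(t)))$. White noise on the lattice is $\sW(ds\times\{y\})=\delta^{d/2}dW^y(s)$, with independent Brownian motions $W^y$. We include the continuum as the case $\delta=0$, with $\X_0=\Rd$, $S^0=B$ and $\Delta_0=\Delta$.

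Fix meshes $\delta_n\searrow0$, and let $\chi_l$ be the indicator of $[-l,l]^d$. In this notation the truncated lattice equations of \cite{A} are
\begin{equation}\label{trunc}
U_{n,l}=u^{\delta_n}+\chi_l\cdot K^{\delta_n}\circledast\bigl(\chi_l\,a(U_{n,l})\bigr)\quad\text{on }\Rp\times\X_{\delta_n},\qquad n,l\in\N.
\end{equation}
Lattice fields are extended to $\Rd$ by linear interpolation in each coordinate. Spaces of continuous functions carry the topology of locally uniform convergence.

\begin{defn}[Allouba \cite{A}]
A field $U$ is a \emph{double weak-limit solution} of \eqref{sie} if it arises as follows. The equations \eqref{trunc} have adapted solutions, continuous in time, on one filtered space and for one family of independent Brownian motions $W^y$, $y\in\bigcup_n\X_{\delta_n}$. Along subsequences, and in law in $C(\Rp\times\Rd)$, one has $U_{n,l}\to U_n$ as $l\to\infty$ and then $U_n\to U$ as $n\to\infty$.
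\end{defn}

As in \cite{A}, this notion is defined through the approximations alone. The next result is \cite[Theorem 1.3]{A}, with the same amendments as before.

\begin{framed}
\begin{thm}[Lattice-limit solutions]\label{main2}
Let $0<\beta\le\frac12$ and $d\in\{1,2,3\}$. Let $a$ be continuous with $|a(v)|\le C(1+|v|)$, and let $u_0\in C_b^2(\Rd)$ be nonrandom. Then \eqref{sie} has a double weak-limit solution with properties {\rm(a)--(c)} of Theorem \ref{main1}.
\end{thm}
\end{framed}

\section{Key estimates}

We treat all $\delta\ge0$ together and drop the superscript $\delta$. For Theorem \ref{main1} the reader may take $\delta=0$. We write $\|\cdot\|$ for the $L^2$ norm of a deterministic function and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Constants $C$ never depend on $\delta$ or on the damping parameter $\lambda\ge1$.

\subsection{The kernel estimate and the maximal dimension}

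\begin{lem}[The damped kernel]\label{kernel}
Let $G_\lambda(t,x)=e^{-\lambda t}K(t,x)$ on $\R\times\X_\delta$. If $d\le3$, then for all $h\in\R$ and $y\in\X_\delta$,
\begin{equation}\label{G}
\|G_\lambda\|\le C\lambda^{-\gamma},\qquad
\|G_\lambda(\cdot+h,\cdot+y)-G_\lambda\|\le C\bigl(|h|^\gamma+|y|^\alpha\bigr).
\end{equation}
If $d\ge4$ and $\delta=0$, then $\int_0^t\|K(s,\cdot)\|^2ds=\infty$ for all $t>0$.
\end{lem}

\begin{proof}
We have $\E e^{-i\xi\cdot S(r)}=e^{-r\psi(\xi)}$. For $\delta=0$, the frequency $\xi$ ranges over $\Rd$ and $\psi=|\xi|^2/2$. For $\delta>0$, it ranges over $[-\pi/\delta,\pi/\delta]^d$ and $\psi=\delta^{-2}\sum_j(1-\cos\delta\xi_j)$. In both cases $\psi\ge2|\xi|^2/\pi^2\ge|\xi|^2/5$.

Let $\xi\ne0$ and $z=\lambda+i\tau$. By the definition of $\Lambda$,
\[
e^{-\psi\Lambda(t)}=\int_0^\infty\psi e^{-\psi r}\mathbf 1_{\{L(r)>t\}}\,dr.
\]
So by Fubini's theorem the integrable function $G_\lambda$ has Fourier transform
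\begin{equation}\label{FT}
\widehat G_\lambda(\tau,\xi)=\int_0^\infty e^{-zt}\,\E e^{-\psi\Lambda(t)}dt
=\int_0^\infty\psi e^{-\psi r}\,\frac{1-e^{-rz^\beta}}z\,dr=\frac{z^{\beta-1}}{z^\beta+\psi}.
\end{equation}
Since $\operatorname{Re}z^\beta\ge0$ and $|z|\ge1$, the modulus of the denominator is at least $|z|^\beta$ and at least $1\vee\psi$. Taking a weighted geometric mean, we get
\begin{equation}\label{key}
|\widehat G_\lambda(\tau,\xi)|\le5\,|z|^{\beta\theta-1}\,(1\vee|\xi|)^{-2\theta}\qquad\text{for every }\theta\in[0,1].
\end{equation}

Let $d\le3$. The right side of \eqref{key}, multiplied by $|z|^\gamma$, is square integrable if $\gamma+\beta\theta<\frac12$ and $4\theta>d$. This holds for $\theta$ slightly above $d/4$. Multiplied instead by $|\xi|^\alpha$, it is square integrable if $\beta\theta<\frac12$ and $4\theta>d+2\alpha$. This holds for $\theta$ slightly below $1$. Both bounds are uniform in $\lambda$, as $|z|\ge|1+i\tau|$. Hence
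\[
\bigl\||z|^\gamma\widehat G_\lambda\bigr\|+\bigl\||\xi|^\alpha\widehat G_\lambda\bigr\|\le C.
\]
Now \eqref{G} follows from Plancherel's identity $\|\widehat f\|^2=(2\pi)^{d+1}\|f\|^2$, because
\[
1\le\lambda^{-\gamma}|z|^\gamma\quad\text{and}\quad
|e^{i(h\tau+y\cdot\xi)}-1|\le2|h|^\gamma|z|^\gamma+2|y|^\alpha|\xi|^\alpha.
\]

Let $d\ge4$ and $\delta=0$. For each $\tau$, the quotient \eqref{FT} has exact order $|\xi|^{-2}$ at infinity, so $\int_0^\infty e^{-2s}\|K(s,\cdot)\|^2ds=\|G_1\|^2=\infty$. The norm $\|K(s,\cdot)\|$ is nonincreasing in $s$, as is the spatial transform $\E e^{-\psi\Lambda(s)}$. The divergence therefore occurs on every interval $(0,t)$.
\end{proof}

\begin{rem}
The bound \eqref{key} explains the phenomenon found in \cite{A}. The weight $\theta$ buys decay of order $2\theta$ in space at a cost of order $\beta\theta$ in time. Lowering $\beta$ lowers the cost. But $\theta$ cannot exceed $1$, and at $\beta=\frac12$ every $\theta<1$ is already admissible. Any further gain must therefore be in time.
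\end{rem}

\subsection{Spatio-temporal estimates for the two terms of the SIE}
From now on $d\le3$. For a random field $F$ on $[0,T]\times\X_\delta$, put
\[
N_{p,\lambda}(F)=\sup_{t\le T,\;x\in\X_\delta}e^{-\lambda t}\|F(t,x)\|_p.
\]
For fixed $p$ and $T$ these norms are equivalent.

\begin{lem}[The random term]\label{conv}
Let $F$ be predictable with $N_{p,1}(F)<\infty$, and let $V=K\circledast F$. Then, for $t,t'\in[0,T]$ and $x,x'\in\X_\delta$,
\begin{align}
N_{p,\lambda}(V)&\le C\lambda^{-\gamma}N_{p,\lambda}(F),\label{young}\\
\|V(t,x)-V(t',x')\|_p&\le CN_{p,1}(F)\bigl(|t-t'|^\gamma+|x-x'|^\alpha\bigr).\label{incr}
\end{align}
\end{lem}

\begin{proof}
For deterministic $g\in L^2$, the inequalities of Burkholder and Minkowski give
\[
\Bigl\|\int_0^T\!\!\int_{\X_\delta}g(s,y)\,e^{-\lambda s}F(s,y)\,\sW(ds\times dy)\Bigr\|_p\le C_p\,\|g\|\,N_{p,\lambda}(F).
\]
For $g(s,y)=G_\lambda(t-s,x-y)$ the integral is $e^{-\lambda t}V(t,x)$, so \eqref{G} gives \eqref{young}. The difference of two such functions $g$, with $\lambda=1$, gives \eqref{incr} for $e^{-t}V$. Since $e^t$ is Lipschitz on $[0,T]$, this and \eqref{young} give \eqref{incr} for $V$.
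\end{proof}

We use Kolmogorov's criterion in the following form \cite[Theorems 1.4.1 and 1.4.7]{Ku}. Suppose that for all $p,T,\gamma,\alpha$ a field $V$ satisfies
\begin{equation}\label{kolm}
\|V(t,x)\|_p\le C,\qquad\|V(t,x)-V(t',x')\|_p\le C\bigl(|t-t'|^\gamma+|x-x'|^\alpha\bigr)
\end{equation}
on $[0,T]\times\Rd$. Then $V$ has a version with paths in $\Hol(\Rp)$. A family of continuous fields satisfying \eqref{kolm} with common constants is tight in $C(\Rp\times\Rd)$. The same holds for processes indexed by time alone.

\begin{lem}[The deterministic term]\label{det}
For $t,t'\ge0$ and $x,x'\in\Rd$,
\begin{equation}\label{u}
|u(t,x)-u(t',x')|\le C\bigl(|t^\beta-t'^\beta|+|x-x'|\bigr).
\end{equation}
If $\delta=0$, then $t^{-\beta}(u(t,x)-u_0(x))\to\frac\mu2\Delta u_0(x)$ as $t\searrow0$.
\end{lem}

\begin{proof}
The bound in $x$ holds because $u_0$ is Lipschitz. Dynkin's formula, applied conditionally on $\Lambda$, gives
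\[
u(t,x)=u_0(x)+\frac12\,\E\int_0^{\Lambda(t)}\Delta_\delta u_0(x+S(r))\,dr.
\]
The integrand is bounded uniformly in $\delta$, and $\E|\Lambda(t)-\Lambda(t')|=\mu|t^\beta-t'^\beta|$ since $\Lambda$ is monotone. This proves \eqref{u}. For the limit, replace $\Lambda(t)$ by $t^\beta\Lambda(1)$ and use dominated convergence.
\end{proof}

\section{Proof of the first main theorem}\label{pf1}

\begin{proof}[Proof of Theorem \ref{main1}]
The assertion for $d\ge4$ is part of Lemma \ref{kernel}, so let $d\le3$. Let $\mathcal B_p$ be the Banach space of predictable fields on $[0,T]\times\Rd$ with finite norm $N_{p,\lambda}$, where versions are identified. Put $\Phi(F)=u+K\circledast a(F)$. By Lemma \ref{conv}, $\Phi$ maps $\mathcal B_p$ to itself: the convolution is adapted and $L^p$-continuous, so it has a predictable version. By \eqref{young},
\[
N_{p,\lambda}\bigl(\Phi(F)-\Phi(F')\bigr)\le C\lambda^{-\gamma}\operatorname{Lip}(a)\,N_{p,\lambda}(F-F').
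\]
For large $\lambda$ this is a contraction, and $\Phi$ has exactly one fixed point in $\mathcal B_p$. Since $\mathcal B_p\subset\mathcal B_2$, the fixed points agree for different $p$ and $T$. They define a solution $U$ that satisfies (a) and is unique up to versions. It is strong, because the construction can be carried out in the augmented filtration of $\sW$.

By Lemma \ref{conv}, $V=U-u$ satisfies \eqref{kolm}, so it has a version in $\Hol(\Rp)$. By \eqref{u}, $u$ is Lipschitz in space, locally Lipschitz in $t>0$, and $\beta$-H\"older in $t\ge0$. This proves (b) and the first sentence of (c), since $u$ is constant when $u_0$ is. Continuous versions are indistinguishable, so uniqueness is pathwise.

Finally, suppose that $\gamma_*>\beta$ and $u_0$ is not constant. Then $U$ is locally $\beta$-H\"older in $t\ge0$, and $V(t,x)=o(t^\beta)$ as $t\searrow0$. By Liouville's theorem, $\Delta u_0(x)\ne0$ for some $x$. At this point $t^{-\beta}(U(t,x)-U(0,x))$ has a nonzero limit, by Lemma \ref{det}. So no larger exponent is possible.
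\end{proof}

\section{Proof of the second main theorem}

We replace the K-martingale problem of \cite[Section 4.2]{A} by the classical method of Lipschitz approximation and compactness. See \cite{ALP,PS} for its use with stochastic Volterra equations.

\subsection{Uniform bounds}
Let $a_m$ interpolate $a$ linearly on the grid $m^{-1}\mathbb Z\cap[-m,m]$ and be constant on the two remaining half-lines. The $a_m$ are Lipschitz, converge to $a$ locally uniformly, and satisfy $|a_m(v)|\le C(1+|v|)$ with one constant.

Fix the Brownian motions $W^y$. Multiplication by $\chi_l$ does not increase $N_{p,\lambda}$, so the contraction argument of Section \ref{pf1} solves \eqref{trunc} with $a_m$ in place of $a$. By \eqref{young}, the solution $U^m_{n,l}$ satisfies
\[
N_{p,\lambda}(U^m_{n,l})\le\sup|u_0|+C\lambda^{-\gamma}\bigl(1+N_{p,\lambda}(U^m_{n,l})\bigr)<\infty,
\]
with $C$ independent of $m,n,l$. Choosing $\lambda$ so that $C\lambda^{-\gamma}\le\frac12$ bounds these norms uniformly. Put $V^m_{n,l}=U^m_{n,l}-u^{\delta_n}$ and $Q_{n,l}=\X_{\delta_n}\cap[-l,l]^d$. By Lemma \ref{conv},
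\begin{equation}\label{unif}
V^m_{n,l}\text{ vanishes off }Q_{n,l}\text{ and satisfies \eqref{kolm} for }x,x'\in Q_{n,l},
\end{equation}
with constants independent of $m,n,l$. We take versions that are continuous in time. By Fatou's lemma, the moment bounds pass to each of the weak limits below.

\subsection{Solving the truncated equations}
Consider
\[
Z^m=\bigl((U^m_{n,l}(\cdot,x))_{n,l,x},\,(W^y)_y\bigr)
\]
as a random element of a countable product of copies of $C(\Rp)$. Each coordinate is tight by \eqref{unif}. So a subsequence converges in law to some $Z$, whose coordinates we call $U_{n,l}(\cdot,x)$ and again $W^y$. For every $t$, the increments of $(W^y)_y$ after time $t$ are independent of $Z^m|_{[0,t]}$, and independence is preserved by weak limits. Hence the limiting $W^y$ are independent Brownian motions in the augmented filtration of $Z$.

We check that $U_{n,l}$ solves \eqref{trunc}. This is clear off $Q_{n,l}$. Fix $t>0$ and $x\in Q_{n,l}$, and for $y\in Q_{n,l}$ put
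\[
f^m_y(s)=\delta_n^{d/2}K^{\delta_n}(t-s,x-y)\,a_m(U^m_{n,l}(s,y)),\qquad0\le s<t.
\]
Define $f_y$ and $V_{n,l}$ in the same way from $a$ and $U_{n,l}$. The kernel here is continuous in $s$ and bounded by $\delta_n^{-d}$. With $s_k=\lfloor ks\rfloor/k$, It\^o's isometry gives
\[
\E\Bigl|V^m_{n,l}(t,x)-\sum_y\int_0^tf^m_y(s_k)\,dW^y(s)\Bigr|^2=\sum_y\int_0^t\E\bigl|f^m_y(s)-f^m_y(s_k)\bigr|^2ds.
\]
The stochastic integrals on the left are finite Riemann sums, and $Q_{n,l}$ is finite. Since $a_m\to a$ locally uniformly, the variables under both expectation signs converge in law along our subsequence. By \eqref{unif} they are bounded in $L^2(\Omega)$, uniformly in $m$ and $s$. The identity therefore holds with $m$ removed.

Now let $k\to\infty$. The right side tends to $0$, since $f_y$ is continuous and bounded in $L^4(\Omega)$. By the isometry again, $V_{n,l}(t,x)=\sum_y\int_0^tf_y\,dW^y$, which is \eqref{trunc}.

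\subsection{Completing the proof}
By \eqref{unif} and the same compactness argument, the family $((U_{n,l})_n,(W^y)_y)$ converges in law along a subsequence $l\to\infty$. The limits $U_n$ are such that $V_n=U_n-u^{\delta_n}$ satisfies \eqref{kolm} on the whole lattice $\X_{\delta_n}$, uniformly in $n$.

Interpolation is a continuous map, and it preserves \eqref{kolm} up to a constant. Indeed, the interpolant at $x$ is the average of the values at $\delta_n\lfloor x/\delta_n+\eta\rfloor$ over $\eta\in[0,1]^d$, with integer parts taken coordinatewise. The mean $\ell^1$ distance between the sites so attached to $x$ and $x'$ is $\sum_j|x_j-x_j'|$, and Jensen's inequality applies because $\alpha<1$. By Kolmogorov's criterion, a subsequence of the interpolated $V_n$ converges in law in $C(\Rp\times\Rd)$. The limit $V$ satisfies \eqref{kolm} and $V(0,\cdot)=0$.

The characteristic function of $S^\delta(r)$ tends to that of $B(r)$ as $\delta\searrow0$, so $u^{\delta_n}\to u$ pointwise. By \eqref{u}, the convergence is locally uniform, and $u^{\delta_n}$ differs from its interpolant by $O(\delta_n)$. Thus $U=u+V$ is a double weak-limit solution. Property (a) follows from \eqref{kolm}. Properties (b) and (c) follow as in Section \ref{pf1}, where their proof used only \eqref{kolm}, $V(0,\cdot)=0$ and Lemma \ref{det}. This proves Theorem \ref{main2}.\qed

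\appendix
\section{Glossary of acronyms and notation}
\begin{itemize}
\item BM, ISLTBM, SIE: Brownian motion, inverse-stable-L\'evy-time Brownian motion, stochastic integral equation.
\item $L$, $\Lambda$, $\mu$: the stable subordinator, its inverse, and $\E\Lambda(1)$.
\item $K$, $G_\lambda$: the kernel and the damped kernel $e^{-\lambda t}K$.
\item $u$, $K\circledast F$: the deterministic term and the stochastic convolution.
\item $\Hol(J)$: the functions on $J\times\Rd$ that are locally H\"older with all exponents below $\gamma_*$ in time and below $\alpha_*$ in space.
\end{itemize}

\end{document}
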